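# Finite-Size Corrections for Two-Dimensional Coulomb Fluids of Arbitrary Shape

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the grand potential of a two-dimensional multicomponent Coulomb fluid in a large domain with plain hard walls. For a smooth connected domain of any shape, the large-size expansion is obtained down to the constant term. The coefficient of the logarithm is fixed by the Euler number, and the shape dependence of the constant is an explicit functional independent of temperature and composition. For a polygon, the logarithm is governed by the angles on the vacuum side of the wall. The universal amplitude $1/(2\pi^2)$ conjectured by Šamaj and Jancovici for the density correlation along a wall is derived and extended to walls of any smooth shape. At a general temperature, these results follow from an exact sum rule and two standard screening assumptions. For the two-component plasma at $\beta=2$, the expansion for smooth domains is proved without assumptions.

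## 1. Introduction and summary

This paper deals with a classical Coulomb fluid in equilibrium in a bounded connected plane domain $D$. There are finitely many species $\sigma$, with integer charges $q_\sigma$ of both signs and fixed fugacities $z_\sigma$. Positions are written as complex numbers $w_j$. Two particles at distance $r$ interact through

$$-q_jq_k\ln r+v_{jk}(r),\tag{1.1}$$

where the optional potential $v_{jk}$ has a finite range and $rv'_{jk}(r)$ is bounded. The wall is plain: it carries no charge and produces no images. Only neutral configurations are counted, and the inverse temperature $\beta$ is such that the grand partition function $\Xi(D)$ converges at all fugacities. The main example is the pointlike two-component plasma (TCP), for which $q_\sigma=\pm1$, $v_{jk}=0$ and $\beta<2$. We write $n=\sum_\sigma n_\sigma$ for the total density and $U_n$ for its Ursell function.

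Some geometrical notation is needed. The domain has $h$ holes and Euler number $\chi=1-h$. Its dilation by a factor $R$ is $RD$. The boundary $w(s)$ is parametrized by arc length, with $D$ on the left. The unit tangent is $\tau=w'$, the outward normal is $\nu=-i\tau$, and the curvature $\kappa$ is defined by $\tau'=i\kappa\tau$. Thus $\oint\kappa\,ds=2\pi\chi$.

The vacuum consists of an unbounded component $V_0$ and the holes $V_1,\dots,V_h$. Let $f_j$ map $V_j$ conformally onto the unit disk, with $f_0(\infty)=0$. On the wall, $f_j(w(s))=e^{-i\varphi(s)}$ with $\varphi'>0$. With the Schwarzian derivative $\{f,w\}=f'''/f'-\frac32(f''/f')^2$, we set

$$S(w)=\{f_j,w\}\quad(w\in V_j),\qquad Y(s)=\{\varphi,s\}+\tfrac12\varphi'(s)^2.\tag{1.2}$$

The free energy of a finite critical system contains a universal multiple of $\ln R$ [1]. Conducting Coulomb fluids were predicted to behave similarly, as if their conformal anomaly number were $c=-1$ [2, 3]. For a smooth domain the prediction is

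$$\ln\Xi(RD)=\beta p\,|D|R^2-\beta\gamma\,|\partial D|R-\frac{\chi}{6}\ln R+O(1),\tag{1.3}$$

where $p$ is the pressure and $\gamma$ the surface tension. It was checked on solvable models with rotational symmetry [3].

At a general temperature, (1.3) has been derived for pointlike two-component plasmas on a sphere [4, 5] and, by Šamaj and Jancovici, for the TCP in a disk [6]. These derivations use the symmetry of the domain, scale invariance, screening assumptions, and a second-moment sum rule obtained from the renormalized Mayer expansion [7]. General smooth shapes have been treated in the Debye–Hückel limit, with ideal-conductor walls [8]. For plain walls there is a heuristic argument which replaces the fluid by a Gaussian field living in the vacuum [9].

For the one-component plasma in a smooth confining potential, the constant term has also been studied. Zabrodin and Wiegmann computed it from a formal expansion of the loop equation [10]. Byun, Hedenmalm, Wennman and Yoo have recently proved their formula at $\beta=2$, for connected droplets with holes as well [11]. Corner terms have been studied for a gas of like charges, which accumulates on the wall [12]. These works do not cover a neutral fluid of mobile charges of both signs.

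A second question raised in [6] concerns the density correlation between two points of a straight wall at a large distance $y$. It was found that

$$U_n\sim\frac1{2\pi^2y^4}\tag{1.4}$$

both for $\beta\to0$ and at $\beta=2$, and (1.4) was conjectured at all temperatures. Jancovici extended the conjecture to the disk and left it as an open problem [13].

Our aim is to treat arbitrary shapes, compositions and temperatures of the conducting regime, and to go one order beyond (1.3).

Section 2 gives an exact sum rule for the deformation of the domain and states two screening assumptions, (A) and (B). They are of the kind on which sum rules for Coulomb fluids are usually based [6, 14, 15], and we do not prove them. Sections 3–5 rely on them. Section 6 does not.

Section 3 contains the main result. For a smooth connected domain,

$$\boxed{\ \ln\Xi(RD)=\beta p\,|D|R^2-\beta\gamma\,|\partial D|R-\frac\chi6\ln R+F(D)+C_h+o(1)\ }\tag{1.5}$$

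The constant $C_h$ depends on the fluid and on $h$, but not on the shape. The functional $F$ does not depend on the fluid:

$$F(D)=\frac1{24\pi}\sum_{j=0}^h\int\left|\frac{g_j''}{g_j'}\right|^2d^2\zeta-\frac16\ln|g_0'(\infty)|+\frac16\sum_{j=1}^h\ln|g_j'(0)|.\tag{1.6}$$

Here $g_0(\zeta)=f_0^{-1}(1/\zeta)$ is defined on $|\zeta|>1$, and $g_j=f_j^{-1}$ on $|\zeta|<1$ for $j\ge1$. This is the Liouville action which also occurs in [10, 11]. The contact density, integrated against any smooth function of $s$, obeys

$$n(Rw(s))=\beta p-\frac{\beta\gamma\,\kappa(s)}{R}-\frac{Y(s)+\frac12\kappa(s)^2}{12\pi R^2}+o(R^{-2}).\tag{1.7}$$

Neither scale invariance nor the second-moment sum rule is used.

Section 4 deals with polygons. If $\alpha_i$ are the angles measured in the vacuum, the coefficient $-\chi/6$ of $\ln R$ is replaced by

$$\frac1{24}\sum_i\left(\frac{\pi}{\alpha_i}-\frac{\alpha_i}{\pi}\right).\tag{1.8}$$

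Section 5 treats the density correlation. For two distinct points $w,w'$ of $\partial V_j$, and in a sense specified there,

$$R^4\,U_n(Rw,Rw')\to\frac1{2\pi^2}\,\frac{|f_j'(w)|^2|f_j'(w')|^2}{|f_j(w)-f_j(w')|^4}.\tag{1.9}$$

In section 6, (1.5) and (1.7) are proved for the TCP at $\beta=2$, for every smooth connected domain. The errors are $O(R^{-1})$ and, pointwise, $O(R^{-3})$. Section 7 contains concluding remarks.

## 2. Deformation sum rule

### 2.1. Stress tensor

Let $\xi(w)$ be a smooth complex vector field of compact support, and let $D$ move along its flow. On the wall we write $\xi=u_t\tau+u_n\nu$. Differentiating the integration domain gives

$$\delta\ln\Xi=\oint n\,u_n\,ds.\tag{2.1}$$

One may instead keep the domain fixed and change variables, $w_j\to w_j+\epsilon\xi(w_j)$, as in the derivation of loop equations [10]. With $w_{jk}=w_j-w_k$ and $r_{jk}=|w_{jk}|$, the Jacobian and the Boltzmann factor give

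$$\delta\ln\Xi={\rm Re}\Big\langle2\sum_j\partial\xi(w_j)+\frac\beta2\sum_{j\ne k}\big[q_jq_k-r_{jk}v'_{jk}(r_{jk})\big]\frac{\xi(w_j)-\xi(w_k)}{w_{jk}}\Big\rangle.\tag{2.2}$$

For $N$ particles the averaged quantity is $O(N^2)$, so the grand-canonical series may be differentiated term by term.

The representation $\xi(y)=\pi^{-1}\int\bar\partial\xi(w)\,d^2w/(y-w)$ implies

$$\frac{\xi(w_j)-\xi(w_k)}{w_{jk}}=-\frac1\pi\int\frac{\bar\partial\xi(w)\,d^2w}{(w-w_j)(w-w_k)}.\tag{2.3}$$

For $j=k$, the principal value of the right side is $\partial\xi(w_j)$. We use (2.3) in the Coulomb part of (2.2), adding and subtracting the terms $j=k$.

In the short-range part we write the difference quotient, following Irving and Kirkwood [16], as the mean of $\partial\xi+(\bar w_{jk}/w_{jk})\bar\partial\xi$ over the segment from $w_k$ to $w_j$. Let $\delta_{jk}(w)$ be the uniform unit mass on that segment, and let $E(w)=\sum_jq_j/(w-w_j)$ be the complex electric field. Then

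$$\delta\ln\Xi={\rm Re}\int d^2w\left[2\,\Theta\,\partial\xi-\frac1{2\pi}\,T\,\bar\partial\xi\right],\tag{2.4}$$

where

$$\Theta(w)=\sum_\sigma\Big(1-\frac{\beta q_\sigma^2}4\Big)n_\sigma(w)-\frac\beta4\Big\langle\sum_{j\ne k}r_{jk}v'_{jk}\,\delta_{jk}(w)\Big\rangle,\tag{2.5a}$$

$$T(w)=\beta\langle E(w)^2\rangle+\pi\beta\Big\langle\sum_{j\ne k}r_{jk}v'_{jk}\,\frac{\bar w_{jk}}{w_{jk}}\,\delta_{jk}(w)\Big\rangle.\tag{2.5b}$$

The self-terms of $E^2$ are principal values. Equation (2.4) is exact in any finite domain. The field $\Theta$ is the isotropic part of the stress, and its bulk value is the virial expression of $\beta p$. The field $T$ is the traceless part, which vanishes in the bulk by isotropy.

Let $\Theta_R$ and $T_R$ refer to the domain $RD$. For a dilation, $\xi=w$ near the domain, (2.2) and neutrality give

$$R\,\frac{\partial}{\partial R}\ln\Xi(RD)=2\int\Theta_R\,d^2w.\tag{2.6}$$

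### 2.2. Screening assumptions

Both assumptions are understood to hold uniformly along smooth one-parameter families of domains and test functions. Let $d(w)$ be the distance from $w$ to $\partial D$.

**(A) Perfect screening.** The function $R^2T_R(Rw)$ is bounded by a constant times $d(w)^{-2}$, and

$$\lim_{R\to\infty}R^2T_R(Rw)=\begin{cases}0,&w\in D,\\ S(w)/3,&w\text{ in the vacuum}.\end{cases}\tag{2.7}$$

The first line says that, far from the wall, the stress approaches its bulk value faster than $R^{-2}$.

The second line says that the fluid obeys the macroscopic electrostatics of a conductor [15]. Let $\Phi$ be the potential created by the particles. By linear response, $\beta\langle\Phi(w)\Phi(w')\rangle$ is minus the potential induced at $w$ by a unit test charge at $w'$. For a conductor and $w,w'\in V_j$, this equals $-\ln|w-w'|-\mathcal G(w,w')$, up to terms depending on only one point. Here

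$$\mathcal G(w,w')=-\ln\left|\frac{f_j(w)-f_j(w')}{1-f_j(w)\overline{f_j(w')}}\right|\tag{2.8}$$

is the Dirichlet Green function of $V_j$. A Taylor expansion gives

$$\partial_w\partial_{w'}\big[\mathcal G(w,w')+\ln|w-w'|\big]_{w'=w}=-S(w)/12.\tag{2.9}$$

Since $E=-2\partial\Phi$, this yields the value $S/3$.

**(B) Locality of the boundary layer.** There are constants $a_0,a_1,a_2$, independent of $D$, and $\mu>0$ such that, for every smooth $\eta$,

$$\int\eta(w/R)\,\Theta_R(w)\,d^2w=\beta pR^2\!\int_D\eta\,d^2w+a_0R\oint\eta\,ds+\oint(a_1\kappa\eta+a_2\partial_\nu\eta)\,ds+O(R^{-\mu}).\tag{2.10}$$

This is the weak form of the first-order curvature expansion used for the disk in [6]. Suppose that, at distance $x$ from the wall, $\Theta_R=\beta p+\theta_0(x)+(\kappa/R)\theta_1(x)+\cdots$ with rapidly decaying profiles. The area element is $R(1-\kappa x/R)\,dx\,ds$, so (2.10) holds with

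$$a_0=\int\theta_0\,dx,\qquad a_1=\int(\theta_1-x\theta_0)\,dx,\qquad a_2=-\int x\theta_0\,dx.\tag{2.11}$$

For a polygon, $\kappa=0$ on the sides. Each vertex $c_i$ then adds to (2.10) a term $b_i\,\eta(c_i)$ with some finite $b_i$. No value is assumed for any of the constants $a_0,a_1,a_2,b_i$.

## 3. Universal finite-size corrections for a smooth domain

### 3.1. Geometrical identities

Any smooth vector field on $\partial D$ has a compactly supported extension with $\bar\partial\xi=O(d^2)$. One takes its second-order Taylor polynomial in the normal direction, with the complex derivative replaced by $\tau^{-1}d/ds$, and cuts it off. For such an extension one has, on the wall,

$$\xi=(u_t-iu_n)\tau,\qquad{\rm Re}\,\partial\xi=u_t'+\kappa u_n,\qquad\partial_\nu{\rm Re}\,\partial\xi=\frac d{ds}{\rm Im}\,\partial\xi.\tag{3.1}$$

The last relation is a Cauchy–Riemann equation.

Apply the chain rule for Schwarzian derivatives to $f_j(w(s))=e^{-i\varphi(s)}$. Since $\{w,s\}=i\kappa'+\kappa^2/2$ and $\{e^{-i\varphi},s\}=Y$,

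$$S\tau^2=Y-\tfrac12\kappa^2-i\kappa'.\tag{3.2}$$

Define

$$I[\xi]=-\frac1{12\pi}\oint\kappa\,{\rm Re}\,\partial\xi\,ds+\frac1{12\pi}\,{\rm Im}\oint S\,\xi\,dw.\tag{3.3}$$

When (3.1) and (3.2) are inserted, the terms in $u_t$ cancel after an integration by parts. What remains is

$$I[\xi]=-\frac1{12\pi}\oint\Big(Y+\frac{\kappa^2}2\Big)u_n\,ds.\tag{3.4}$$

This quantity is the variation of $F$. The fact is known (see eq. (2.8) of [11]), and it can be seen as follows. By (3.4), we may represent a given deformation by the field $\xi=\delta g_j\circ g_j^{-1}$, which is holomorphic in $V_j$. The second integral in (3.3) then vanishes by Cauchy's theorem; in $V_0$ one uses $S=O(w^{-4})$ and $\xi=O(w)$.

Put $\sigma=\ln|g_j'|$. The contribution of $V_j$ to (1.6) is

$$\frac1{24\pi}\Big[\int|\nabla\sigma|^2d^2\zeta\pm2\oint\sigma\,|d\zeta|\Big],$$

with the upper sign for a hole. Its variation is $(12\pi)^{-1}\oint\delta\sigma\,(\partial_\perp\sigma\pm1)|d\zeta|$, where $\partial_\perp$ points out of the domain of $g_j$. Now $\delta\sigma={\rm Re}\,\partial\xi$ and $(\partial_\perp\sigma\pm1)|d\zeta|=-\kappa\,ds$. This reproduces the first integral in (3.3), so

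$$\delta F=I[\xi].\tag{3.5}$$

### 3.2. Curvature sum rule

We apply (2.4) to the domain $RD$ and the field $R\,\xi(w/R)$, with $\xi$ extended as above.

The term in $\Theta$ is given by (2.10) with $\eta=2{\rm Re}\,\partial\xi$, the divergence of $\xi$. By (3.1), the coefficient of $a_2$ is the integral of a total derivative and vanishes.

In the term in $T$, the bounds $\bar\partial\xi=O(d^2)$ and $R^2T_R=O(d^{-2})$ allow dominated convergence. By (2.7) and Stokes' formula, its limit is

$$-\frac1{6\pi}{\rm Re}\int_{\rm vacuum}S\,\bar\partial\xi\,d^2w=\frac1{12\pi}\,{\rm Im}\oint S\,\xi\,dw.\tag{3.6}$$

Adding the two terms and using (3.3) and (3.5), we find

$$\delta\ln\Xi(RD)=\beta pR^2\,\delta|D|+2a_0R\,\delta|\partial D|+\delta F+\Big(2a_1+\frac1{12\pi}\Big)\oint\kappa\,(u_t'+\kappa u_n)\,ds+o(1).\tag{3.7}$$

Choose now a field tangent to the wall, $u_n=0$. Its flow leaves $D$ unchanged, so all the variations in (3.7) vanish, and

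$$\Big(2a_1+\frac1{12\pi}\Big)\oint\kappa'u_t\,ds=0.\tag{3.8}$$

For a disk this condition is empty. For any wall of nonconstant curvature we can take $u_t=\kappa'$, and we obtain

$$a_1=-\frac1{24\pi}.\tag{3.9}$$

Equation (3.9) expresses mechanical equilibrium along the wall. By (3.2), the fluctuating field in the vacuum exerts on the boundary layer a universal shear force proportional to $\kappa'$. A hard wall exerts no tangential force, so the shear must be balanced by the curvature dependence of the stress in the layer.

For the pointlike TCP, (3.9) is eq. (5.25) of [6]. The calculation that follows that equation in [6] turns it into the second-moment sum rule of [7]. That sum rule, which was the input for the disk, is here a consequence.

### 3.3. Grand potential

Put $\beta\gamma=-2a_0$. With (3.9), equation (3.7) becomes

$$\delta\ln\Xi(RD)=\delta\big[\beta pR^2|D|-\beta\gamma R|\partial D|+F(D)\big]+o(1).\tag{3.10}$$

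By (2.1), the left side equals $R^2\oint n(Rw(s))\,u_n\,ds$. Together with (3.4), this gives the contact density (1.7).

Next, (2.6) and (2.10) with $\eta=1$ give

$$R\,\frac{\partial}{\partial R}\ln\Xi(RD)=2\beta p|D|R^2-\beta\gamma|\partial D|R-\frac\chi6+O(R^{-\mu}).\tag{3.11}$$

The error is integrable with respect to $dR/R$. Hence (1.3) holds, and its $O(1)$ term converges to a limit $C(D)$.

Two smooth connected domains with the same number of holes can be joined by a smooth family of domains. Integrating (3.10) along this family shows that $C(D)-F(D)$ is the same for both. This establishes (1.5).

For a disk, $Y=\kappa^2/2$, and (1.7) reduces to eq. (4.15) of [6]. Two further examples can be stated through $F(RD)=F(D)-(\chi/6)\ln R$, which is the whole universal part of (1.5).

For a disk of radius $R_2$ with a circular hole of radius $R_1$, the universal part is $-\frac16\ln(R_2/R_1)$, wherever the hole is placed.

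For an ellipse, $g_0=\rho(\zeta+t/\zeta)$ and the semi-axes are $R_\pm=\rho(1\pm t)$. The integral in (1.6) equals $-2\pi\ln(1-t^2)$. The universal part is therefore $-\frac1{12}\ln(R_+R_-)$, a function of the area alone.

## 4. Corners

Let $D$ be a polygon. Equation (2.6) and assumption (B) show that the coefficient of $\ln R$ is $2\sum_ib_i$. Each $b_i$ is again fixed by a tangent vector field.

Place the vertex $c_i$ at the origin, and let $\alpha$ be its angle in the vacuum. Choose $\xi$ supported in a small neighbourhood of the vertex, equal to $w$ in a smaller one, tangent to both sides, and such that $\bar\partial\xi=O(d^2)$. It is obtained by cutting off $w$ along the two sides and extending it as in subsection 3.1.

The flow preserves $D$, so the left side of (2.4) is zero. By (3.1), with $\kappa=u_n=0$, the terms in $\beta p$, $a_0$ and $a_2$ vanish. In the limit $R\to\infty$ there remains

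$$2b_i=\frac1{6\pi}{\rm Re}\int_{\rm vacuum}S\,\bar\partial\xi\,d^2w.\tag{4.1}$$

Near the vertex, $f_j$ is an analytic function of $w^{\pi/\alpha}$ with nonzero derivative. Therefore

$$w^2S(w)\to\frac12\Big(1-\frac{\pi^2}{\alpha^2}\Big)\qquad(w\to0).\tag{4.2}$$

Remove a small disk around the vertex, in which $\bar\partial\xi=0$. Stokes' formula turns the integral in (4.1) into $(2i)^{-1}\int S\xi\,dw$ along the two sides and a small arc. On the sides, $S\xi\,dw$ is real by (3.2), so they do not contribute to the real part. The arc has opening $\alpha$ and is described clockwise. It contributes $-(\alpha/4)(1-\pi^2/\alpha^2)$. Thus

$$2b_i=\frac1{24}\Big(\frac\pi\alpha-\frac\alpha\pi\Big),\tag{4.3}$$

which is (1.8). For a regular polygon with many sides, the sum tends to $-1/6$.

Formula (4.3) is the Cardy–Peschel corner term [1] of a $c=1$ field living in the vacuum, as the picture of [9] would suggest. For smooth walls, that picture and the rule "$c=-1$ inside $D$" give the same logarithm. Corners distinguish them: for a square, (1.8) equals $-5/36$, whereas the rule $c=-1$ gives $-1/4$.

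## 5. Density correlations along the wall

Deform a smooth wall with a normal velocity $u_n$ which vanishes near a given point $w=w(s)$. Differentiating the integration domain, as in (2.1), gives the exact relation

$$\delta n(Rw)=R^2\oint U_n(Rw,Rw')\,u_n(s')\,ds',\qquad w'=w(s').\tag{5.1}$$

In (1.7), only $Y(s)$ is affected by this deformation, and $\delta Y={\rm Re}(\tau^2\delta S)$ by (3.2).

The variation of $S$ follows from Hadamard's formula. Let

$$P(y,s')=\varphi'(s')\,{\rm Re}\,\frac{f_j(w')+f_j(y)}{f_j(w')-f_j(y)}$$

be the normal derivative of $\mathcal G(y,\cdot)$ at $w'$. The vacuum shrinks when $u_n>0$, so

$$\delta\mathcal G(y_1,y_2)=-\frac1{2\pi}\oint_{\partial V_j}P(y_1,s')P(y_2,s')\,u_n\,ds'.$$

By (2.9),

$$\delta S(y)=\frac6\pi\oint_{\partial V_j}\big[\partial_yP(y,s')\big]^2u_n\,ds'.\tag{5.2}$$

At $y=w$ one has $\tau\,\partial_yP=i\varphi'(s)\varphi'(s')/|f_j(w)-f_j(w')|^2$. Consequently

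$$-\frac{\delta Y(s)}{12\pi}=\oint\mathcal U(s,s')\,u_n(s')\,ds',\tag{5.3}$$

where $\mathcal U$ is the right side of (1.9) for two points of the same boundary component, and zero otherwise.

Now let $D_\lambda$, $0\le\lambda\le1$, be a smooth family of domains, and let $\eta(s)$ be supported inside an arc which does not move. Integrate (5.1) and (5.3) over $\lambda$, and use (1.7) at $\lambda=0$ and $\lambda=1$. The result is

$$\lim_{R\to\infty}\int_0^1d\lambda\oint\!\!\oint\eta(s)\big[R^4U_n(Rw,Rw')-\mathcal U(s,s')\big]u_n(s')\,ds\,ds'=0.\tag{5.4}$$

This is (1.9) in an averaged sense, and it requires only (A) and (B). If $R^4U_n$ has a locally uniform limit in $(s,s',\lambda)$ for $s\ne s'$, then (5.4) identifies that limit with $\mathcal U$ pointwise.

For two points of a circle of radius $R$ at angular distance $\theta$, (1.9) reads

$$U_n\sim\frac1{2\pi^2\,[2R\sin(\theta/2)]^4},\tag{5.5}$$

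which is the conjecture of [13]. On any smooth wall, at separations $y$ small compared with $R$, it reduces to (1.4). If the straight wall is regarded as the limit of a large disk, as in [6], this is the conjectured value $f_n(0,0)=1/(2\pi^2)$ of that paper. The same amplitude is known in conformal field theory as the two-point function of the boundary displacement operator at $c=1$ (see, e.g., [17]).

## 6. The two-component plasma at $\beta=2$

In this section, (A) and (B) are not used.

### 6.1. Contact density

At $\beta=2$, Cauchy's determinant formula gives formally $\Xi=\det(1+m^2KK^*)$ [18, 19]. Here $m=2\pi z$, and $K$ is the operator on $L^2(D)$ with kernel $1/[2\pi(w-y)]$.

The kernel of $KK^*$ has only a logarithmic singularity. The collapse of pairs therefore affects only the first-order term of $\ln\Xi$. We cut that term off at a distance $\epsilon$ and remove its divergent part, which is proportional to the area. With $\det_2(1+X)=\det[(1+X)e^{-X}]$, the model is thus defined by

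$$\ln\Xi=\ln{\det}_2(1+m^2KK^*)+\frac{m^2}{4\pi^2}\lim_{\epsilon\to0}\left[\iint_{D\times D,\ |w-y|>\epsilon}\frac{d^2w\,d^2y}{|w-y|^2}+2\pi|D|\ln\epsilon\right].\tag{6.1}$$

The contact density $n(s)$ is defined by (2.1). We shall prove that, for fixed $D$ and $m\to\infty$,

$$n(s)=\beta p-\beta\gamma\,\kappa-\frac{Y+\kappa^2/2}{12\pi}+O(1/m),\tag{6.2}$$

where

$$\beta p=m^2\Big({\rm const}-\frac{\ln m}{2\pi}\Big),\qquad\beta\gamma=m\Big(\frac14-\frac1{2\pi}\Big).$$

All estimates below are uniform in $s$ and along smooth families of domains.

By (6.1), $\ln\Xi(m,RD)=\ln\Xi(mR,D)+(m^2R^2/2\pi)|D|\ln R$. Hence (6.2) gives (1.7) pointwise, with error $O(R^{-3})$. By (2.1) and (3.5) it also gives (3.10) and (3.11) with errors $O(1/R)$. Integrating these as in subsection 3.3 proves (1.5) with error $O(1/R)$. Equation (5.4) follows as well.

Put $G_m=KK^*(1+m^2KK^*)^{-1}$. To differentiate the determinant, give the two species bounded nonnegative weights $a$ and $b$ in a large fixed disk, so that $G_0=KbK^*$. The derivative of $\ln\det_2(1+m^2a^{1/2}G_0a^{1/2})$ with respect to $a(w)$ is

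$$-m^4\big[G_0a^{1/2}(1+m^2a^{1/2}G_0a^{1/2})^{-1}a^{1/2}G_0\big](w,w).$$

This is jointly continuous in $w$ and in $(a,b)$ under bounded $L^1$ convergence, because $G_0(w,\cdot)$ is so as an element of $L^2$. At $a=b=1_D$ it equals $m^2(G_m-G_0)(w,w)$. The derivative with respect to $b$ has the same value, since $K^*=-\bar K$.

The second term of (6.1) contributes $m^2J/(2\pi^2)$ to $n(s)$, where

$$J=\lim_{\epsilon\to0}\Big[\int_{D,\ |y-w|>\epsilon}\frac{d^2y}{|y-w|^2}+\pi\ln\epsilon\Big],\qquad w=w(s).$$

For two boundary points with $s'\to s$,

$$4\pi^2\,{\rm Re}\,G_0(s,s')=J-\pi\ln|s-s'|+{\rm const}+o(1).$$

To see this, split the integral defining $G_0$ at $|y-w|=\epsilon$, with $|s-s'|\ll\epsilon\ll1$, and replace the inner part by a half-disk. The constant is therefore independent of $D$. The quantity $J$ cancels from $n(s)$, and

$$n(s)=2m^2\lim_{s'\to s}\Big[{\rm Re}\,G_m(s,s')+\frac1{4\pi}\ln|s-s'|\Big]+{\rm const}\times m^2.\tag{6.3}$$

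### 6.2. Reduction to the boundary

Let $H\subset L^2(\partial D)$ be the space of boundary values of functions holomorphic in the vacuum and vanishing at infinity. Let $\Pi$ be the orthogonal projection on $H$.

One has $2\bar\partial K=1$. By Liouville's theorem, the range of $K$ consists of the functions $\psi$ with square-integrable gradient in $D$ whose boundary values lie in $H$. On this space, $G_m^{-1}$ has the quadratic form

$$\int_D\big(|2\bar\partial\psi|^2+m^2|\psi|^2\big)=\int_D\big(|\nabla\psi|^2+m^2|\psi|^2\big)+\oint\bar\psi\,Q\psi\,ds,\qquad Q=i\frac d{ds}.\tag{6.4}$$

Minimizing at fixed boundary values replaces the last area integral by $\oint\bar\psi\Lambda\psi\,ds$, where $\Lambda$ is the Dirichlet-to-Neumann operator of $m^2-\Delta$ in $D$. The restriction of $G_m$ to the boundary is therefore the inverse of $\Pi(\Lambda+Q)\Pi$ on $H$.

We multiply all boundary functions by $\tau^{1/2}$, which makes them antiperiodic and does not change (6.3). From now on $H$ and $\Pi$ refer to this representation. Then

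$$G_m=A^{-1},\qquad A=\Pi N\Pi,\qquad N=\tau^{1/2}(\Lambda+Q)\tau^{-1/2}.\tag{6.5}$$

On $\partial V_j$, the functions $\tau^{1/2}(f_j')^{1/2}f_j^{\,l-1/2}$, with $l=\frac12,\frac32,\dots$, span $H$. Up to constant factors they are the orthonormal functions $e_l=(\varphi'/2\pi)^{1/2}e^{-il\varphi}$. Summing over $l>0$ and putting $y=s-s'$, we obtain

$$\Pi(s,s')=\frac{[\varphi'(s)\varphi'(s')]^{1/2}}{4\pi i\,\sin\frac12[\varphi(s)-\varphi(s')-i0]}=\frac1{2\pi i}\left[\frac1{y-i0}+\frac{Y(s)}{12}\,y+O(y^2)\right].\tag{6.6}$$

The part following the pole is smooth. In particular, $\Pi$ differs by a smooth kernel from the projection $\Pi_0$ on the arc-length modes $e^{-iks}$ with $k>0$.

We use the following standard facts [20]. The operator $\Lambda$ is a classical pseudodifferential operator with parameter $m$. Its symbol has an expansion in terms homogeneous of degree $1-j$ in $(k,m)$. These terms are obtained recursively from the Riccati equation

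$$\Lambda^2-\partial_x\Lambda+\frac{\kappa}{1-\kappa x}\Lambda=m^2-\Big(\frac1{1-\kappa x}\partial_s\Big)^2,$$

where $x$ is the distance to the wall. An operator of this class which is elliptic with parameter has, for large $m$, an inverse in the same class, whose symbol is given by the usual recursion.

With $\omega=(m^2+k^2)^{1/2}$, the first two terms of the symbol of $\Lambda$ are $\omega-\kappa m^2/(2\omega^2)$. The third is a combination of $\kappa^2$ and $\kappa'$ with coefficients independent of $D$. To first order, conjugation by $\tau^{1/2}$ shifts $k$ by $\kappa/2$. Hence

$$N(s,k)=\omega+k+\frac{\kappa k(\omega+k)}{2\omega^2}+\cdots.\tag{6.7}$$

This symbol is not elliptic for $k\to-\infty$, but those modes are removed by $\Pi$. Take a smooth function $0\le\varrho\le1$, equal to $1$ on $(-\infty,-\frac12]$ and to $0$ on $[-\frac14,\infty)$, and set $\tilde N=N-Q\varrho(Q/m)$. This operator is self-adjoint, with principal symbol at least $\omega/2$.

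For $k\ge-m/4$, the symbol of $M=\tilde N^{-1}$ is

$$M(s,k)=\frac1{\omega+k}-\frac{\kappa k}{2\omega^2(\omega+k)}+\kappa^2M_2(k,m)+\kappa'M_3(k,m)+O(\omega^{-4}).\tag{6.8}$$

The functions $M_2$ and $M_3$ are homogeneous of degree $-2$ and independent of $D$. Their explicit form will not be needed. Expanding at $k=0$ gives

$$M(s,k)=\frac1m-\frac k{m^2}+O\Big(\frac{1+k^2}{m^3}\Big).\tag{6.9}$$

This bound holds for all $k$, being trivial for $|k|\ge m/4$. It also holds for all $s$-derivatives of the remainder.

### 6.3. Large-$m$ expansion

Write $\mathcal O(m^{-j})$ for an operator with a smooth kernel whose derivatives of every order are $O(m^{-j})$. Put $\Pi^\perp=1-\Pi$. Then

$$(N-\tilde N)\Pi=\mathcal O(m^{-\infty}),\qquad\Pi^\perp M\Pi=-m^{-2}\,\Pi^\perp Q\Pi+\mathcal O(m^{-3}).\tag{6.10}$$

The first relation holds because $\varrho(Q/m)\Pi_0=0$ and $\Pi-\Pi_0$ is smooth.

For the second, consider the remainder in (6.9). Its matrix elements between modes $k>0$ and $k'<0$ are $O\big(m^{-3}(1+k^2)|k-k'|^{-j}\big)$ for every $j$, and $|k-k'|=|k|+|k'|$. Its contribution is thus $\mathcal O(m^{-3})$ when $\Pi$ is replaced by $\Pi_0$. The terms containing the smooth kernel $\Pi-\Pi_0$ are $\mathcal O(m^{-3})$ directly by (6.9).

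Now let $B=\Pi M\Pi$. From $\tilde NM=1$ and (6.10),

$$AB=\Pi-X,\qquad X=\Pi(\tilde N-m)\Pi^\perp M\Pi+\mathcal O(m^{-\infty})=\mathcal O(m^{-2}).$$

Here we used that $\Pi^\perp Q\Pi$ has a smooth kernel and that the symbol of $\tilde N-m$ is $O(1+|k|)$. It follows that $A^{-1}=B+BX+X^*A^{-1}X$. Since $A\ge m/4$ for large $m$, and $B$ is $O(1/m)$ on smooth functions,

$$G_m=M\Pi+m^{-2}\,\Pi^\perp Q\Pi+\mathcal O(m^{-3}).\tag{6.11}$$

The second term of (6.11) vanishes on the diagonal. Indeed, an integration by parts gives

$$(e_{l'},Qe_l)=\frac{l+l'}{4\pi}\oint\varphi'^2e^{-i(l-l')\varphi}ds.$$

The diagonal is the sum of these elements over $l'<0<l$, with weights depending on the indices only through $l-l'$. The substitution $(l,l')\to(-l',-l)$ changes the sign of that sum.

In the first term of (6.11), the kernel of $M$ is $O(m^{-\infty})$ away from the diagonal, so we may use the local form (6.6). By (6.9), the smooth part of (6.6) contributes $-Y/(24\pi m^2)+O(m^{-3})$ at $s=s'$. The pole contributes

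$$\frac1{2\pi}\int_0^\infty M(s,k)\,e^{-iky}\,dk.$$

We insert (6.8) into this integral and use (6.3). The first term of (6.8) gives a real part $-(4\pi)^{-1}\ln(m|y|)+{\rm const}+o(1)$, which produces $\beta p$. The other terms are integrable at $y=0$. The second one contributes to $n(s)$ the amount

$$-\frac\kappa{2\pi}\int_0^\infty\Big(\frac k\omega-\frac{k^2}{\omega^2}\Big)dk=-\kappa m\Big(\frac14-\frac1{2\pi}\Big),$$

in agreement with the known surface tension [3, 19]. We arrive at

$$n(s)=\beta p-\beta\gamma\kappa-\frac{Y+\kappa^2/2}{12\pi}+A_2\kappa^2+A_3\kappa'+O(1/m),\tag{6.12}$$

where $A_2$ and $A_3$ are real numbers independent of $D$ and $m$.

These two numbers are fixed by translation invariance, which by (2.1) requires $\oint n\,\nu\,ds=0$. The first three terms of (6.12) satisfy this condition separately, being the variations of multiples of $|D|$, $|\partial D|$ and $F$. Since $\oint\kappa'\nu\,ds=-i\oint\kappa^2\nu\,ds$, letting $m\to\infty$ gives

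$$(A_2-iA_3)\oint\kappa^2\nu\,ds=0\tag{6.13}$$

for every domain.

Consider the closed convex curve whose radius of curvature, as a function of the normal angle $\theta$, is $1+\epsilon(\cos2\theta+\cos3\theta)$. For this curve the integral in (6.13) equals $\pi\epsilon^2+O(\epsilon^3)$, which is nonzero for small $\epsilon$. Hence $A_2=A_3=0$, and (6.2) is proved.

## 7. Concluding remarks

The universal terms have a mechanical origin. Perfect screening fixes the mean Maxwell stress in the vacuum. Equilibrium along a wall of varying curvature then fixes the one boundary-layer coefficient that enters the expansion beyond the surface tension. This is why neither the composition nor the short-range forces appear in (1.6), (1.8) or (1.9).

Away from $\beta=2$, the results are conditional on (A) and (B). The corner formula is conditional on them at $\beta=2$ as well. A proof of these assumptions from the Gibbs measure remains to be given, and (A) is not expected to hold in the Kosterlitz–Thouless dielectric phase.

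We have not computed the constants $C_h$. Nor have we examined the dependence of the correlation amplitudes on the distance to the wall, for which [6] proposed pure exponentials. Walls with image forces and disconnected domains would require a modification of (2.4) and (2.7), respectively.

## References

1. J. L. Cardy and I. Peschel, Nucl. Phys. B **300**, 377 (1988).
2. P. J. Forrester, J. Stat. Phys. **63**, 491 (1991).
3. B. Jancovici, G. Manificat and C. Pisani, J. Stat. Phys. **76**, 307 (1994).
4. B. Jancovici, J. Stat. Phys. **100**, 201 (2000).
5. L. Šamaj, *Universal finite-size effects in the two-dimensional asymmetric Coulomb gas on a sphere*, arXiv:cond-mat/0104363.
6. L. Šamaj and B. Jancovici, *Density correlations in the two-dimensional Coulomb gas*, J. Stat. Phys. **106**, 323 (2002); arXiv:cond-mat/0105604.
7. B. Jancovici, P. Kalinay and L. Šamaj, Physica A **279**, 260 (2000).
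8. A. Torres and G. Téllez, *General considerations on the finite-size corrections for Coulomb systems in the Debye–Hückel regime*, arXiv:cond-mat/0404588.
9. B. Jancovici and L. Šamaj, *"Screening" of universal van der Waals–Casimir terms by Coulomb gases in a fully-finite two-dimensional geometry*, arXiv:cond-mat/0501042.
10. A. Zabrodin and P. Wiegmann, *Large N expansion for the 2D Dyson gas*, arXiv:hep-th/0601009.
11. S.-S. Byun, H. Hedenmalm, A. Wennman and E. Yoo, *Free energy expansion for determinantal Coulomb gases with general external potentials*, arXiv:2612.34400.
12. K. Johansson and F. Viklund, *Coulomb gas and the Grunsky operator on a Jordan domain with corners*, arXiv:2309.00308; see also *Logarithmic corner corrections in a two-dimensional Coulomb gas*, arXiv:2612.47908.
13. B. Jancovici, *Surface correlations for two-dimensional Coulomb fluids in a disc*, arXiv:cond-mat/0204338.
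14. Ph. A. Martin, Rev. Mod. Phys. **60**, 1075 (1988).
15. B. Jancovici, J. Stat. Phys. **80**, 445 (1995).
16. J. H. Irving and J. G. Kirkwood, J. Chem. Phys. **18**, 817 (1950).
17. M. Billò, V. Gonçalves, E. Lauria and M. Meineri, *Defects in conformal field theory*, JHEP **04** (2016) 091.
18. M. Gaudin, J. Phys. (Paris) **46**, 1027 (1985).
19. F. Cornu and B. Jancovici, J. Chem. Phys. **90**, 2444 (1989).
20. D. Burghelea, L. Friedlander and T. Kappeler, J. Funct. Anal. **107**, 34 (1992); J. M. Lee and G. Uhlmann, Comm. Pure Appl. Math. **42**, 1097 (1989); M. A. Shubin, *Pseudodifferential Operators and Spectral Theory* (Springer, 2001), §9.
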